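\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Killip-Simon problem and the gradient of the sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Killip and Simon described the spectral measures of the Jacobi matrices that differ
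from the free one by a Hilbert-Schmidt operator. Together with Damanik they extended
this description to periodic backgrounds. The case of an arbitrary finite system of
intervals was settled by Eichinger and Yuditskii by means of a new class of matrices,
an integrable flow on that class, and the block version of the Killip-Simon theorem.
We give a short proof of their theorem which uses none of these tools. The sum rule is
never written as a sum of squares. We use instead that it is bounded from below. One
step of gradient descent then gives the necessity of the condition on the
coefficients, and Taylor's formula at a minimum gives its sufficiency.
\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $J_+$ be a bounded Jacobi matrix acting in $\ell^2_+$,
$$
J_+e_n=a(n)e_{n-1}+b(n)e_n+a(n+1)e_{n+1},\qquad a(n)>0,\quad n\ge0,\quad e_{-1}=0 .
$$
We write $\sigma$ for the spectral measure of $e_0$ and $\sigma'$ for the density of
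its absolutely continuous part. Throughout,
$E=[\bb_0,\ba_0]\setminus\bigcup_{j=1}^g(\ba_j,\bb_j)$ is a union of $g+1$ disjoint
nondegenerate closed intervals, the \emph{bands}.

\begin{definition}
The matrix $J_+$ is in the Killip-Simon class $\KS(E)$ if the set
$X=\supp\sigma\setminus E$ is at most countable and
\begin{equation}\label{ks}
\int_E|\log\sigma'(x)|\,\dist(x,\bbR\setminus E)^{1/2}dx
+\sum_{x\in X}\dist(x,E)^{3/2}<\infty .
\end{equation}
\end{definition}

The problem is to recognize this class from the coefficients.

\smallskip\noindent
\textit{(1) Killip-Simon Theorem} \cite{KS}. For $E=[-2,2]$, we have $J_+\in\KS(E)$
exactly when $a(n)-1$ and $b(n)$ are square summable.

\smallskip
For several bands the free matrix is replaced by the isospectral torus $J(E)$. It
consists of the two-sided Jacobi matrices that have spectrum $E$ and are reflectionless
on $E$.

\smallskip\noindent
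\textit{(2) Damanik-Killip-Simon Theorem} \cite{DKS}. Suppose that $E$ is the spectrum
of a periodic Jacobi matrix with all gaps open. Then $J_+\in\KS(E)$ exactly when
\begin{equation}\label{dks}
\sum_{n\ge0}\dist^2\big((S_+^*)^nJ_+S_+^n,\,J(E)\big)<\infty .
\end{equation}
Here $S_+$ is the shift, and the distance compares the coefficients on the positive
half-axis in an $\ell^2$-norm with exponentially decaying weights.

\smallskip
The review \cite{CSZ} asked for an extension to every $E$. The answer is stated in
terms of the following classical formulas.

\smallskip\noindent
\textit{(3) Parametrization of $J(E)$} \cite[Theorem 9.4]{T}. We have
$J(E)=\{J(\alpha):\alpha\in\bbR^g/\bbZ^g\}$, where $J(\alpha)$ has the coefficients
$a(n)^2=\cA(\alpha-\mu n)$, $b(n)=\cB(\alpha-\mu n)$, $n\in\bbZ$, and
$$
\cA(\alpha)=\bar a^2\,
\frac{\theta(\alpha+\mu+\bar\alpha)\,\theta(\alpha-\mu+\bar\alpha)}
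{\theta(\alpha+\bar\alpha)^2},\qquad
\cB(\alpha)=\bar b+\partial_\xi\ln
\frac{\theta(\alpha-\mu+\bar\alpha)}{\theta(\alpha+\bar\alpha)} .
$$
Here $\theta$ is the Riemann theta function of the hyperelliptic surface branched at
the endpoints of $E$, and $\bar a,\bar b,\bar\alpha,\mu,\xi$ depend only on $E$.

\smallskip
Our purpose is to give a simple proof of the theorem of Eichinger and Yuditskii
\cite[Theorem 1.5]{EY}, see also \cite{Y}.

\begin{theorem}\label{main}
$J_+\in\KS(E)$ if and only if there are $\epsilon_\alpha\in\ell^2_+(\bbR^g)$ and
$\epsilon_a,\epsilon_b\in\ell^2_+$ such that
\begin{equation}\label{rep}
a(n)^2=\cA(\alpha_n)+\epsilon_a(n),\quad b(n)=\cB(\alpha_n)+\epsilon_b(n),\quad
\text{where}\quad \alpha_n=\sum_{k=0}^n\epsilon_\alpha(k)-\mu n .
\end{equation}
\end{theorem}

\begin{remark}
Each of the two conditions forces $J_+$ to be bounded, so our standing assumption is no
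restriction. Theorems (1) and (2) are not used in the proof. Both follow from it, see
Remark \ref{last}.
\end{remark}

\subsection{Ideas of the proof and plan of the paper}

\textit{The proof in \cite{EY,Y}}, like the one in \cite{DKS}, rests on a functional
that is explicitly a sum of squares. To get one, the operator is rewritten in a basis
of rational functions, as a GSMP (later GMP) matrix, and the block Killip-Simon theorem
is applied to a rational function of it. Most of the work lies in the way back to
$a(n)$ and $b(n)$, which goes through the Jacobi flow on these matrices. We know of no
other proof.

We keep the original basis and work with the functional
\begin{equation}\label{H}
H(M)=\tr\Phi(M)-\sum_n\log a(n),
\end{equation}
where $M$ is a finite Jacobi matrix, $a(n)$ are its off-diagonal entries, and $\Phi$ is
a potential adapted to $E$. It is known that, for polynomial $\Phi$, such functionals
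detect spectral conditions like \eqref{ks}. This is due to Nazarov, Peherstorfer,
Volberg and Yuditskii \cite{NPVY} for one interval, and to Gamboa, Nagel and Rouault
\cite[Theorem 3.1]{GNR} for several. The difficulty has been to read off the behavior
of the coefficients from the boundedness of $H$. We do this with three observations.

The \textit{first observation} is that $H$ has bounded second derivatives and is
bounded from below, uniformly in the size of $M$. By the usual estimate for gradient
descent, a bound on $H$ gives an $\ell^2$-bound on its gradient. In other words, the
Freud equations \cite{Fr} for $\Phi$ hold up to $\ell^2$ errors.

The \textit{second observation} is that the class $\KS(E)$ does not depend on $\Phi$, so
that we may use many potentials at once. Their gradients, taken together, are the
equations of $J(E)$.

The \textit{third observation} gives the converse. After a telescoping correction, $H$
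is a sum of nonnegative local terms. This idea is the lemma on positiveness of
\cite[Section 3]{NPVY}, and it is known in dynamics as Ma\~n\'e's lemma \cite{Ma}. The
correction need not be smooth, but it cancels from a sum of three consecutive terms, and
so each term vanishes to second order on $J(E)$. This adapts the proof, familiar in weak
KAM theory, that subsolutions are differentiable on the Aubry set, see \cite{FS}.

The paper is organized as follows. Section 2 recalls the polynomial coordinates on
$J(E)$. Section 3 constructs the potentials and proves the sum rule up to a bounded
error, which is all we need. Section 4 contains the descent argument, and Section 5
proves Theorem \ref{main}. Apart from textbook material, we quote only Proposition
\ref{torus} on the unperturbed class $J(E)$, the Carmona-Simon formula, and the
semicontinuity of entropy.

\subsection{Resolvent functions in the Killip-Simon problem}

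Put $R(z)=\prod_{j=0}^g(z-\ba_j)(z-\bb_j)$, and let $w=\sqrt R$ be the branch in
$\bbC\setminus E$ with $w\sim z^{g+1}$ at infinity. We number the bands $k=0,\dots,g$
from right to left. Then
\begin{equation}\label{sign}
w(x+i0)=i(-1)^k\sqrt{|R(x)|}\quad\text{on the $k$-th band},
\end{equation}
and $w$ has the sign $(-1)^k$ just to the right of this band and the opposite sign just
to its left.

For a bounded Jacobi matrix $J$, one-sided or two-sided, let $G(z)=(z-J)^{-1}$ and
$$
u_n(z)=G_{nn}(z),\qquad v_n(z)=1+2a(n)G_{n-1,n}(z).
$$
In the one-sided case $v_n$ is defined for $n\ge1$. On $J(E)$ the products $wu_n$ and
$wv_n$ are polynomials. The main step in the proof of necessity is that on $\KS(E)$ this
remains true modulo $\ell^2$.

\begin{theorem}\label{tails}
Let $J_+\in\KS(E)$. For each $k\ge1$, the coefficients of $z^{-k}$ in the Laurent
expansions of $wu_n$ and $wv_n$ at infinity are square summable in $n$.
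\end{theorem}

Below, $C$ stands for positive constants that may depend on $E$, $\Phi$ and $J_+$, but
not on $n$, on $\alpha$, or on the size of a finite matrix.

\section{Polynomial coordinates on the class $J(E)$}

The material of this section is classical, see \cite{Mu} and \cite[Chapters 8, 9]{T}.

\begin{lemma}
For every bounded Jacobi matrix and large $|z|$,
\begin{gather}
u_n=z^{-1}+b(n)z^{-2}+O(z^{-3}),\qquad v_n=1+O(z^{-2}),\label{exp}\\
v_n^2-4a(n)^2u_{n-1}u_n=1,\qquad v_{n-1}+v_n=2(z-b(n-1))u_{n-1}.\label{id}
\end{gather}
\end{lemma}

\begin{proof}
The Neumann series gives \eqref{exp}. Let $r_n$ be the $(n,n)$ entry of the resolvent of
the restriction of $J$ to the sites $n,n+1,\dots$. Removing the entry $a(n)$ and using
the resolvent identity, we find $G_{n-1,n}=a(n)u_{n-1}r_n$ and
$u_n=(1+a(n)G_{n,n-1})r_n$. That is,
\begin{equation}\label{weyl}
v_n-1=2a(n)^2u_{n-1}r_n,\qquad (v_n+1)r_n=2u_n .
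\end{equation}
Eliminating $r_n$ gives the first identity in \eqref{id}. The second is a diagonal entry
of $(z-J)G=I$.
\end{proof}

Since $R$ has simple zeros, the sets
$$
O_j=\{(x,s)\in\bbR^2:\ x\in[\ba_j,\bb_j],\ s^2=R(x)\},\qquad j=1,\dots,g,
$$
are smooth closed curves. We use the following facts about $J(E)$, and no other property
of theta functions.

\begin{proposition}[{\cite[Chapters 8, 9]{T}}]\label{torus}
The functions $\cA$ and $\cB$ are smooth and real on $\bbR^g/\bbZ^g$, and $\cA>0$. For
the two-sided matrix $J(\alpha)$, the functions $U^\alpha=wu_0$ and $V^\alpha=wv_0$ are
polynomials, and $U^\alpha=\prod_{j=1}^g(z-\lambda_j^\alpha)$ with
$\lambda^\alpha_j\in[\ba_j,\bb_j]$. The divisor map
$$
\alpha\mapsto\big\{(\lambda_j^\alpha,V^\alpha(\lambda_j^\alpha))\big\}_{j=1}^g
$$
is a diffeomorphism of $\bbR^g/\bbZ^g$ onto $O_1\times\dots\times O_g$.
\end{proposition}

The last assertion is the real Jacobi inversion theorem: up to sign and translation, the
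inverse map is the Abel map. The Abel map is nonsingular because, with respect to the
nowhere vanishing forms $dx/s$ on the $O_j$, its Jacobian is a nonzero multiple of the
Vandermonde determinant of the distinct points $\lambda_j^\alpha$.

We note three consequences. First, shifting $J(\alpha)$ by $n$ sites replaces $\alpha$ by
$\alpha-\mu n$, so \eqref{id} gives
\begin{equation}\label{exact}
(V^\alpha)^2-4\cA(\alpha)U^{\alpha+\mu}U^\alpha=R,\qquad
V^{\alpha+\mu}+V^\alpha=2(z-\cB(\alpha+\mu))U^{\alpha+\mu}.
\end{equation}

Second, the closed gaps are disjoint, so
$|\lambda_j^\alpha-\lambda_j^\beta|\le C|U^\alpha(\lambda_j^\beta)|\le
C\|U^\alpha-U^\beta\|$, where $\|\cdot\|$ is the Euclidean norm of the coefficients. Thus
the divisor is a Lipschitz function of the two polynomials, and
\begin{equation}\label{lip}
\dist(\alpha,\beta)\le C\big(\|U^\alpha-U^\beta\|+\|V^\alpha-V^\beta\|\big).
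\end{equation}

Third, by \eqref{weyl} the spectral measure of the restriction $J(\alpha)_+$ has the
Cauchy transform $r_0=(V^\alpha-w)/(2\cA(\alpha)U^{\alpha+\mu})$. Its density on $E$ is
$\sqrt{|R|}/(2\pi\cA(\alpha)|U^{\alpha+\mu}|)$, and outside $E$ it has at most $g$ mass
points. Hence
\begin{equation}\label{inKS}
J(\alpha)_+\in\KS(E)\quad\text{for every }\alpha .
\end{equation}

\section{The Killip-Simon functional}

\subsection{Potentials}

\begin{definition}
A real polynomial $Q$ is \emph{admissible} if $(-1)^kQ>0$ on the $k$-th band for every
$k$, and $d\rho=\pi^{-1}|Q|\sqrt{|R|}\,\mathbf 1_E\,dx$ is a probability measure.
\end{definition}

Let $P$ be the polynomial part of $Qw$ at infinity. By \eqref{sign} and Cauchy's formula,
\begin{equation}\label{cauchy}
Q(z)w(z)=P(z)-\int\frac{d\rho(y)}{z-y}=P(z)-z^{-1}+O(z^{-2}).
\end{equation}

\begin{lemma}\label{pot}
For every admissible $Q$ there is a function $F\ge0$ on $\bbR$, comparable to
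$\dist(x,E)^{3/2}$ on bounded sets, such that
$$
\Phi(x)=F(x)+\int\log|x-y|\,d\rho(y)
$$
is smooth on $\bbR$ and $\Phi'=P$ in a neighborhood of $E$. For a suitable choice of $Q$
and $F$, the function $\Phi$ is a polynomial of degree $2g+2$.
\end{lemma}

\begin{proof}
Take real parts of the boundary values in \eqref{cauchy}. We see that the logarithmic
integral is a $C^1$ function, with derivative $P$ on $E$ and $P-Qw$ off $E$. Put $F=0$ on
$E$, and define $F$ near $E$ by $F'=Qw$. The product $Qw$ is positive just to the right of
each band and negative just to its left. Hence $F$ is comparable to $\dist(x,E)^{3/2}$
near $E$. Any extension of $F$ that is smooth and positive on $\bbR\setminus E$ has the
required properties.

For the last claim, choose a real $Q\ne0$ of degree at most $g$ that satisfies the $g$
linear conditions $\int_{\ba_j}^{\bb_j}Qw\,dx=0$. It changes sign in every gap, so it has
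one simple zero in each gap and no other zeros. A multiple of it is therefore admissible.
Now we can take $F'=Qw$ on all of $\bbR\setminus E$. The function $F$ returns to zero at
the end of each gap. It is positive off $E$, since $F'$ changes sign only once in each
gap and nowhere else off $E$. Then $\Phi'=P$ on $\bbR$.
\end{proof}

\subsection{The sum rule up to a bounded error}

Fix $Q$ and $\Phi$ as in Lemma \ref{pot}, and define $H$ by \eqref{H}. Let $J_N$ be the
upper left $N\times N$ corner of $J_+$.

\begin{proposition}\label{sum}
\begin{itemize}
\item[(a)] $H$ is bounded from below on the set of all finite Jacobi matrices.
\item[(b)] If $J_+\in\KS(E)$, then $\sup_NH(J_N)<\infty$.
\item[(c)] If $\liminf_NH(J_N)<\infty$, then $J_+\in\KS(E)$.
\end{itemize}
\end{proposition}

Let $p_N(x)=\det(x-J_N)/(a(1)\cdots a(N))$ be the orthonormal polynomials of $\sigma$. For
a probability measure $\nu$ on $\bbR$ let
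$$
K(\nu)=\int\log\frac{\rho'}{\nu'}\,d\rho\in[0,\infty]
$$
be the relative entropy. On $E$ the density $\rho'$ is comparable to
$\dist(x,\bbR\setminus E)^{1/2}$, and $\log^+\sigma'\le\sigma'$. So the integral in
\eqref{ks} is finite exactly when $K(\sigma)<\infty$. We use two standard facts.
\begin{itemize}
\item If probability measures $\nu_N$ converge weakly to $\nu$, then
$K(\nu)\le\liminf K(\nu_N)$; see \cite[Section 5]{KS}.
\item (Carmona-Simon formula \cite[Section 2]{Si}.) The measures
$$
d\sigma_N=\frac{dx}{\pi\,(a(N)^2p_N(x)^2+p_{N-1}(x)^2)}
$$
are probability measures on $\bbR$, and they converge weakly to $\sigma$.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{sum}]
Summing the definition of $\Phi$ over the eigenvalues of $J_N$, we get
\begin{equation}\label{basic}
H(J_N)=\tr F(J_N)+\int\log|a(N)p_N|\,d\rho .
\end{equation}
The function $\varphi=a(N)p_N/p_{N-1}$ has the form $x-b(N-1)-\sum_k c_k/(x-x_k)$ with
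$c_k>0$ and real $x_k$. Such a map preserves Lebesgue measure (Boole's identity), because
the solutions of $\varphi(x)=t$ are real, increase with $t$, and have sum
$t+\mathrm{const}$. Therefore
$$
\int\log(1+\varphi^{-2})\,d\rho\le C\int_\bbR\log(1+\varphi^{-2})\,dx
=C\int_\bbR\log(1+x^{-2})\,dx=2\pi C .
$$
Since $a(N)^2p_N^2\,(1+\varphi^{-2})=1/(\pi\sigma_N')$, formula \eqref{basic} gives
\begin{equation}\label{lower}
H(J_N)\ge\tr F(J_N)+\tfrac12K(\sigma_N)-C,
\end{equation}
where $C$ depends only on $\rho$. Every finite Jacobi matrix is a corner of some $J_+$, so
(a) follows.

Under the assumption of (c), both $\tr F(J_N)$ and $K(\sigma_N)$ are bounded along a
subsequence. By semicontinuity, $K(\sigma)<\infty$. The spectral measures of $J_N$ also
converge weakly to $\sigma$, so every point of $X$ is a limit of eigenvalues of $J_N$.
Hence the sums of $F$ over finite subsets of $X$ are uniformly bounded. This proves (c).

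For (b), Jensen's inequality gives
$$
\int\log\frac{p_N^2\,\sigma'}{\rho'}\,d\rho\le\log\int p_N^2\,d\sigma=0 ,
$$
so the integral in \eqref{basic} is at most $\log\|J_+\|+\frac12K(\sigma)$. To bound the
trace, split $\bbR\setminus E$ into $2g+2$ intervals on which $\dist(x,E)$ is monotone.
Strictly between any two zeros of $p_N$ there is a point of $\supp\sigma$. Thus in each of
these intervals every zero, except the one farthest from $E$, can be matched with its own
point of $X$ lying farther from $E$. All zeros are in $[-\|J_+\|,\|J_+\|]$, so
$\tr F(J_N)\le C+C\sum_{x\in X}\dist(x,E)^{3/2}$.
\end{proof}

\section{Proof of Theorem \ref{tails}}

For a finite Jacobi matrix $M$ with entries $a(n)$, $b(n)$, the partial derivatives of $H$
with respect to $b(n)$ and $\log a(n)$ are
$$
s_n=\Phi'(M)_{nn},\qquad t_n=2a(n)\Phi'(M)_{n-1,n}-1 .
$$

\begin{lemma}\label{descent}
If $\|M\|\le L$, then $\sum s_n^2+\sum t_n^2\le C\,(H(M)-\inf H)$, where $C$ depends only
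on $L$ and $\Phi$, and the infimum is over all finite Jacobi matrices.
\end{lemma}

\begin{proof}
The numbers $s_n$ and $t_n$ are bounded in terms of $L$ and $\Phi$. Let $\tau>0$ be so
small that all $|\tau s_n|,|\tau t_n|\le\frac12$. Let $\tilde M$ be the Jacobi matrix with
the entries
$$
\tilde b(n)=b(n)-\tau s_n,\qquad \tilde a(n)=a(n)(1-\tau t_n).
$$
Then $\|\tilde M\|\le4L+1$. For an eigenvalue $x$ of $M$ and an eigenvalue $y$ of
$\tilde M$ we have
$$
\Phi(y)\le\Phi(x)+\Phi'(x)(y-x)+C(y-x)^2 .
$$
Multiply by the squared scalar product of the corresponding unit eigenvectors and sum over
all pairs. The result is Klein's inequality
$$
\tr\Phi(\tilde M)\le\tr\Phi(M)+\tr\Phi'(M)(\tilde M-M)+C\tr(\tilde M-M)^2 .
$$
The middle term on the right equals $-\tau\sum s_n^2-\tau\sum t_n(t_n+1)$. Also
$-\log(1-\tau t_n)\le\tau t_n+\tau^2t_n^2$. Therefore
$$
\inf H\le H(\tilde M)\le H(M)-(\tau-C\tau^2)\Big(\sum s_n^2+\sum t_n^2\Big).
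$$
It remains to fix $\tau\le1/(2C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tails}]
Let $Q$ be admissible and let $\Phi$ be given by Lemma \ref{pot}. By Proposition
\ref{sum}(a),(b) and Lemma \ref{descent}, the sums $\sum s_n^2+\sum t_n^2$ for $M=J_N$ are
bounded in $N$. As $N\to\infty$, each entry of $\Phi'(J_N)$ converges to the same entry of
$\Phi'(J_+)$; this is clear for polynomials, and follows for $\Phi'$ by uniform
approximation. By Fatou's lemma, the sequences $\Phi'(J_+)_{nn}$ and
$2a(n)\Phi'(J_+)_{n-1,n}-1$ are square summable.

The function $\Phi'-P$ vanishes near $E$, and outside any neighborhood of $E$ the spectrum
of $J_+$ consists of finitely many simple eigenvalues. Hence $\Phi'(J_+)-P(J_+)$ has finite
rank, and we may replace $\Phi'$ by $P$ in these two sequences.

Write $[f]$ for the coefficient of $z^{-1}$ in the expansion of $f$ at infinity. Since
$G=\sum_{k\ge0}J_+^kz^{-k-1}$, we have $[PG]=P(J_+)$. Together with \eqref{cauchy} this
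gives
$$
[Qwu_n]=P(J_+)_{nn},\qquad [Qwv_n]=2a(n)P(J_+)_{n-1,n}-1 .
$$
So $[Qwu_n]$ and $[Qwv_n]$ are square summable for every admissible $Q$. This property is
linear in $Q$. If $Q$ is admissible and $C$ is large, then $z^{k-1}+CQ$ is a positive
multiple of an admissible polynomial. Hence the property holds for $z^{k-1}$, which is the
claim.
\end{proof}

\section{Proof of the main Theorem \ref{main}}

\subsection{From the measure to the coefficients}

Let $J_+\in\KS(E)$. For bounded sequences we write $f_n\simeq \tilde f_n$ if the difference
is square summable. For polynomials of bounded degree this is meant coefficientwise. The
relation respects sums and products, and it allows us to ignore finitely many $n$.

Let $U_n$ and $V_n$ be the polynomial parts of $wu_n$ and $wv_n$. They are real and monic,
of degrees $g$ and $g+1$, and their coefficients are bounded in $n$. Multiply the two
identities \eqref{id} by $w^2$ and $w$, respectively, and take polynomial parts. Only
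finitely many Laurent coefficients of $wu_n$ and $wv_n$ enter. Thus Theorem \ref{tails}
gives
\begin{equation}\label{approx}
V_n^2-4a(n)^2U_{n-1}U_n\simeq R,\qquad V_{n-1}+V_n\simeq2(z-b(n-1))U_{n-1}.
\end{equation}
We are going to compare this with \eqref{exact}.

\medskip\noindent
\textit{Step 1. The zeros of $U_n$.} Let $U$ be a limit point of $U_n$. We have
$u_n=\int(z-x)^{-1}d\nu_n(x)$ with probability measures $\nu_n$ on $[-\|J_+\|,\|J_+\|]$.
Pass to a subsequence along which $U_n\to U$ and $\nu_n\to\nu$ weakly. By Theorem
\ref{tails}, $\int(z-x)^{-1}d\nu(x)=U/w$ near infinity, and hence in the upper half-plane.
So $\operatorname{Im}(U/w)\le0$ there, and \eqref{sign} shows that $(-1)^kU\ge0$ on the
$k$-th band. Thus $U$ vanishes in each of the $g$ closed gaps, and these are all its zeros.
Consequently, for large $n$,
$$
U_n=\prod_{j=1}^g(z-\lambda_j(n)),\qquad \dist(\lambda_j(n),[\ba_j,\bb_j])\to0 .
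$$
The $\lambda_j(n)$ are real, because they are uniformly separated and $U_n$ is real.

\medskip\noindent
\textit{Step 2. The choice of $\alpha_n$.} The function $s^2-R(x)$ has a nonzero gradient
on $O_j$, and it has no other zeros with $x$ near $[\ba_j,\bb_j]$. So for such $x$ and
bounded $s$,
$$
\dist((x,s),O_j)\le C|s^2-R(x)| .
$$
By \eqref{approx}, $V_n(\lambda_j(n))^2\simeq R(\lambda_j(n))$. Hence the distances from
the points $(\lambda_j(n),V_n(\lambda_j(n)))$ to $O_j$ are square summable. By Proposition
\ref{torus} there is $\alpha_n$ whose divisor consists of nearest points of the curves
$O_j$. Then $\lambda_j(n)\simeq\lambda_j^{\alpha_n}$ and
$V_n(\lambda_j(n))\simeq V^{\alpha_n}(\lambda_j(n))$. By \eqref{exp}, $V_n-V^{\alpha_n}$
has degree less than $g$, so it is recovered by Lagrange interpolation at the separated
nodes $\lambda_j(n)$. We obtain
\begin{equation}\label{close}
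U_n\simeq U^{\alpha_n},\qquad V_n\simeq V^{\alpha_n}.
\end{equation}
By \eqref{exp}, for any Jacobi matrix the coefficient of $z^{g-1}$ in $wu_n$ is $b(n)$ plus
a constant that depends only on $E$. Therefore $b(n)\simeq\cB(\alpha_n)$.

\medskip\noindent
\textit{Step 3. The increments of $\alpha_n$.} The first relations in \eqref{approx} and
\eqref{exact}, together with \eqref{close}, give
$$
a(n)^2U_{n-1}U_n\simeq\cA(\alpha_n)U^{\alpha_n+\mu}U_n .
$$
Division by the monic polynomial $U_n$ preserves $\simeq$. Comparing leading coefficients,
and then using $\min\cA>0$, we get
$$
a(n)^2\simeq\cA(\alpha_n),\qquad U_{n-1}\simeq U^{\alpha_n+\mu}.
$$
As in Step 2, it follows that $b(n-1)\simeq\cB(\alpha_n+\mu)$. The second relations in
\eqref{approx} and \eqref{exact} now give $V_{n-1}\simeq V^{\alpha_n+\mu}$. By
\eqref{close} with $n-1$ in place of $n$,
$$
U^{\alpha_{n-1}}\simeq U^{\alpha_n+\mu},\qquad V^{\alpha_{n-1}}\simeq V^{\alpha_n+\mu}.
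$$
By \eqref{lip}, $\dist(\alpha_{n-1},\alpha_n+\mu)$ is square summable. Choose the finitely
many missing $\alpha_n$ arbitrarily. Let $\epsilon_\alpha(0)\in\bbR^g$ represent
$\alpha_0$, and for $n\ge1$ let $\epsilon_\alpha(n)$ be a shortest representative of
$\alpha_n-\alpha_{n-1}+\mu$. This gives \eqref{rep}. \qed

\subsection{From the coefficients to the measure}\label{converse}

Assume \eqref{rep}. Take the polynomial potential $\Phi$ of Lemma \ref{pot}. Its degree is
$2d$, where $d=g+1$. Cut the coefficients of $J_+$ into blocks
$$
y_k=\{b(n),a(n+1)\}_{kd\le n<(k+1)d}\in(\bbR\times(0,\infty))^d,\qquad k\ge0 .
$$
Let $y^\alpha$ be the zeroth block of $J(\alpha)$, and put $\omega=d\mu$. Then the $k$-th
block of $J(\alpha)$ is $y^{\alpha-k\omega}$. By \eqref{rep}, the $a(n)$ are bounded away
from zero. So there is a compact box $Y\subset(\bbR\times(0,\infty))^d$ whose interior
contains all $y_k$ and all $y^\alpha$.

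Any blocks $x_0,\dots,x_m\in Y$ define a Jacobi matrix of size $(m+1)d$, the last entry $a$
being unused. We denote the value of $H$ on it by $H(x_0\dots x_m)$. The trace of $\Phi$ of
this matrix is a sum over closed paths of length at most $2d$ with steps $0,\pm1$. A path
that visits the first block stays within the first two. Hence
$H(x_0\dots x_m)-H(x_1\dots x_m)$ depends only on $x_0,x_1$, and
\begin{equation}\label{local}
H(x_0\dots x_m)=\sum_{k<m}c(x_k,x_{k+1})+H(x_m),\qquad c(x,y):=H(xy)-H(y).
\end{equation}
The function $c$ is smooth on $Y\times Y$, and $H(x_m)$ is bounded. Define
$$
\psi(x)=\inf\Big\{\sum_{k<m}c(x_k,x_{k+1}):\ m\ge1,\ x_0=x,\ x_1,\dots,x_m\in Y\Big\}.
$$
It is finite by Proposition \ref{sum}(a). It is Lipschitz on $Y$, since only the first term
of the sum depends on $x$. Clearly $\psi(x)\le c(x,y)+\psi(y)$. Thus
$$
D(x,y):=c(x,y)+\psi(y)-\psi(x)
$$
is continuous and nonnegative on $Y\times Y$, and by \eqref{local}
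\begin{equation}\label{tele}
\Big|H(x_0\dots x_m)-\sum_{k<m}D(x_k,x_{k+1})\Big|\le C .
\end{equation}

\begin{lemma}\label{quad}
For all $x,y\in Y$ and all $\alpha$,
$$
D(x,y)\le C\big(|x-y^\alpha|^2+|y-y^{\alpha-\omega}|^2\big).
$$
\end{lemma}

\begin{proof}
By \eqref{inKS}, Proposition \ref{sum}(b) and \eqref{tele}, the series
$\sum_kD(y^{\alpha-k\omega},y^{\alpha-(k+1)\omega})$ converges, so its terms tend to zero.
On the torus, $k\omega\to0$ along some sequence $k\to\infty$. By continuity,
$D(y^\alpha,y^{\alpha-\omega})=0$ for every $\alpha$. Now fix $\alpha$ and consider
\begin{align*}
f(x,y)&=D(y^{\alpha+\omega},x)+D(x,y)+D(y,y^{\alpha-2\omega})\\
&=c(y^{\alpha+\omega},x)+c(x,y)+c(y,y^{\alpha-2\omega})
+\psi(y^{\alpha-2\omega})-\psi(y^{\alpha+\omega}).
\end{align*}
The first line shows that $f\ge D\ge0$ and that $f$ vanishes at the interior point
$(y^\alpha,y^{\alpha-\omega})$ of $Y\times Y$. The second line shows that $f$ is smooth,
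with second derivatives bounded uniformly in $\alpha$. Taylor's formula at this minimum
point proves the lemma.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By \eqref{rep}, the distance from $\alpha_{n+j}$ to $\alpha_n-j\mu$ is at most
$\sum_{i=1}^j|\epsilon_\alpha(n+i)|$. The functions $\sqrt{\cA}$ and $\cB$ are Lipschitz,
and $\min\cA>0$. So Lemma \ref{quad} with $\alpha=\alpha_{kd}$ gives
$$
D(y_k,y_{k+1})\le C\sum_{n=kd}^{(k+2)d}
\big(|\epsilon_\alpha(n)|^2+\epsilon_a(n)^2+\epsilon_b(n)^2\big).
$$
The right-hand side is summable in $k$. By \eqref{tele}, $\sup_mH(J_{md})<\infty$, and
Proposition \ref{sum}(c) shows that $J_+\in\KS(E)$.
\end{proof}

\begin{remark}\label{last}
In Subsection \ref{converse} we used only that the pairs $(y_k,y_{k+1})$ lie at square
summable distances from pairs of the form $(y^\alpha,y^{\alpha-\omega})$. This also follows
from \eqref{dks}. Conversely, \eqref{rep} implies \eqref{dks}: compare
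$(S_+^*)^nJ_+S_+^n$ with $J(\alpha_n)_+$ and apply the Cauchy-Schwarz inequality, as in
\cite[Lemma 7.2]{EY}. So \eqref{dks} characterizes $\KS(E)$ for every finite system of
intervals. The proof also covers $g=0$, where the torus is a point.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CSZ} J.~S. Christiansen, B.~Simon, and M.~Zinchenko, \emph{Finite gap Jacobi
matrices: a review}, Proc. Sympos. Pure Math. \textbf{87} (2013), 87--103.

\bibitem{DKS} D.~Damanik, R.~Killip, and B.~Simon, \emph{Perturbations of orthogonal
polynomials with periodic recursion coefficients}, Ann. of Math. \textbf{171} (2010),
1931--2010.

\bibitem{EY} B.~Eichinger and P.~Yuditskii, \emph{Killip-Simon problem and Jacobi flow on
GSMP matrices}, arXiv:1412.1702 (2014).

\bibitem{FS} A.~Fathi and A.~Siconolfi, \emph{Existence of $C^1$ critical subsolutions of
the Hamilton-Jacobi equation}, Invent. Math. \textbf{155} (2004), 363--388.

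\bibitem{Fr} G.~Freud, \emph{On the coefficients in the recursion formulae of orthogonal
polynomials}, Proc. Roy. Irish Acad. Sect. A \textbf{76} (1976), 1--6.

\bibitem{GNR} F.~Gamboa, J.~Nagel, and A.~Rouault, \emph{Sum rules via large deviations:
extension to polynomial potentials and the multi-cut regime}, J. Funct. Anal.
\textbf{282} (2022); arXiv:2004.13566.

\bibitem{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their
applications to spectral theory}, Ann. of Math. \textbf{158} (2003), 253--321.

\bibitem{Ma} R.~Ma\~n\'e, \emph{Generic properties and problems of minimizing measures of
Lagrangian systems}, Nonlinearity \textbf{9} (1996), 273--310.

\bibitem{Mu} D.~Mumford, \emph{Tata Lectures on Theta II}, Birkh\"auser, Boston, 1984.

\bibitem{NPVY} F.~Nazarov, F.~Peherstorfer, A.~Volberg, and P.~Yuditskii, \emph{On
generalized sum rules for Jacobi matrices}, Int. Math. Res. Not. (2005), no.~3, 155--186.

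\bibitem{Si} B.~Simon, \emph{Orthogonal polynomials with exponentially decaying recursion
coefficients}, CRM Proc. Lecture Notes \textbf{42} (2007), 453--463; arXiv:math/0603099.

\bibitem{T} G.~Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear
Lattices}, Math. Surveys Monogr. \textbf{72}, Amer. Math. Soc., Providence, 2000.

\bibitem{Y} P.~Yuditskii, \emph{Killip-Simon problem and Jacobi flow on GMP matrices},
Adv. Math. \textbf{323} (2018), 811--865; arXiv:1505.00972.

\end{thebibliography}

\end{document}
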